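\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bg}{\mathbf{g}}

\title[A short proof of Brown measure convergence]{A short proof of Brown measure convergence for polynomials in Ginibre matrices}
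\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\p$ be a polynomial of any degree in $n$ non-commuting variables. Han proved that the eigenvalue distribution of $\p$ at independent complex Ginibre matrices converges to the Brown measure of $\p$ at free circular elements. We give a short proof that needs no least singular value estimate, no net argument and no rate of convergence for singular values. The main step is a deterministic inequality, proved by counting paths. It bounds the coefficients of a linearized determinant, viewed as a polynomial in the last rows and columns, from below by the largest singular values of the remaining corner. The proof gives almost sure convergence. The same inequality also yields Han's extension to non-Gaussian entries, under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

The empirical spectral distribution (ESD) of a matrix $A\in M_N(\C)$ with eigenvalues $\lambda_1,\dots,\lambda_N$ is
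\[
\mu_A:=\frac1N\sum_{j=1}^N\delta_{\lambda_j}.
\]
For non-normal matrices, the limit of the $*$-moments does not determine the limit of the ESD. Following Girko \cite{Girko}, one studies $\frac1N\log|\det(A-z)|$, and one must exclude that a few tiny singular values pull this quantity down. In the proof of the circular law \cite{TV}, this is done with a lower bound on the least singular value and a separate estimate for the other small singular values; see the survey \cite{BC}.

We consider polynomials in independent Ginibre matrices. Cook, Guionnet and Husson \cite{CGH} found the limiting ESD in degree two, and Han \cite{Han} did so in every degree. Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} then allowed adjoints and obtained almost sure convergence, and Han \cite{Han2} allowed adjoints for entries with a bounded density and $2+\epsilon$ moments. The three proofs in general degree all rely on a least singular value bound for a linearization (in \cite{CKMYZ}, for an auxiliary ensemble). In \cite{Han} this bound comes from a multiscale net argument over Grassmannians, which the later papers extend. All three also use quantitative estimates on the number of small singular values. These rest on regularity theorems for the free limit, such as \cite{SS}.

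The purpose of this paper is to show that neither ingredient is needed for the main theorem of \cite{Han}. A \emph{complex Ginibre matrix} of size $N$ has entries $N^{-1/2}g_{ij}$, where the $g_{ij}$ are independent standard complex Gaussians. We write $c=(c_1,\dots,c_n)$ for a $*$-free family of standard circular elements, and $\nu_T$ for the Brown measure of an operator $T$ (see Section~\ref{sec:brown}).

\begin{theorem}\label{thm:main}
Let $\p\in\C\langle x_1,\dots,x_n\rangle$ have any degree. Let $X^N=(X_1^N,\dots,X_n^N)$ consist of independent $N\times N$ complex Ginibre matrices, and put $P^N=\p(X^N)$. Then
\[
\mu_{P^N}\to\nu_{\p(c)}
\]
weakly in probability. The convergence is almost sure under any coupling of the different sizes.
\end{theorem}

This is \cite[Theorem 1.2]{Han}; the almost sure form is also contained in \cite{CKMYZ}. Our method applies to other entry laws too.

\begin{theorem}\label{thm:nongaussian}
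Let $\xi$ be a complex random variable with $\E\xi=0$, $\E|\xi|^2=1$ and $\E|\xi|^4<\infty$. Assume that for some $K,\theta>0$,
\begin{equation}\label{eq:holder}
\PP\{|\xi-a|\le s\}\le Ks^\theta\qquad\text{for all }a\in\C,\ s>0.
\end{equation}
If the entries of $X_1^N,\dots,X_n^N$ are independent copies of $N^{-1/2}\xi$, then $\mu_{\p(X^N)}\to\nu_{\p(c)}$ weakly in probability for every $\p\in\C\langle x_1,\dots,x_n\rangle$.
\end{theorem}

This contains \cite[Theorem 1.4]{Han}, which assumes a bounded planar density and all moments. Condition \eqref{eq:holder} also holds for a bounded density on $\mathbb R$, a case covered by \cite{Han2}, and for some singular laws such as the normalized Cantor distribution.

\subsection{Main ideas of the proof}

We deduce Theorem~\ref{thm:main} from the following statement about determinants.

\begin{theorem}\label{thm:det}
Let $Q$ be a square matrix with entries in $\C\langle x_1,\dots,x_n\rangle$ and $Q(0)=I$. For Ginibre matrices, almost surely,
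\[
\frac1N\log|\det Q(X^N)|\to(\Tr\otimes\tau)\log|Q(c)|>-\infty.
\]
\end{theorem}

Only the lower bound is at issue. As in \cite{Han}, we reduce to the case $Q=I-\sum_\ell R_\ell\otimes x_\ell$, where the matrices $R_\ell\in M_m(\C)$ act irreducibly. By Burnside's theorem, their products of lengths between $2$ and some $D$ span $M_m(\C)$.

Set aside the last $Dk$ of the indices $1,\dots,N$. Let $A$ be the corner of $Q(X^N)$ on the other indices, and regard $\det Q(X^N)$ as a polynomial in the entries outside the corner. Consider a path which leaves the corner at $i$, passes through indices that were set aside, and returns at $j$. In the Schur complement it adds a multiple of $R_{\ell_1}\cdots R_{\ell_r}\otimes E_{ij}$ to $A$. These perturbations span the whole matrix space, so systems of $k$ disjoint paths detect every minor of $A$ with $k$ rows and $k$ columns deleted. Counting the systems shows that, with high probability,
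\[
|\det Q(X^N)|\ge(\gamma k/N)^{Dk/2}\,\Pi_k(A).
\]
Here $\gamma>0$ is a constant, and $\Pi_k(A)$ is the product of the singular values of $A$ with the $k$ smallest omitted.

For $k\approx\delta N$, the first factor costs only $O(\delta\log\frac1\delta)$ in the normalized logarithm. The second factor ignores a positive fraction of the smallest singular values, so weak convergence of their distribution is enough to control it. We then let $\delta\to0$. The complete proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:reductions}--\ref{sec:convergence}.

Several of these ideas have earlier sources. Irreducible factors, Burnside's theorem and the Carbery--Wright inequality all appear in \cite{Han}, where they serve the least singular value bound. Sah, Sahasrabudhe and Sawhney \cite{SSS} prove the sparse circular law by starting from a truncated product of singular values of a corner and then exposing the last rows and columns. That a small random perturbation regularizes the determinant is the principle of \'Sniady \cite{Sniady}; here the perturbation is supplied by the matrix itself. Han and Song \cite{HanSong} compare a determinant with its second moment for inhomogeneous matrices with independent entries. The step that we believe to be new is the path count of Proposition~\ref{prop:paths}.

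\subsubsection{The non-Gaussian case}
The path count does not involve the entry law. Our substitute for Carbery--Wright loses a factor $N^{O(k)}$, so we take $k\approx\delta N/\log N$. We then need to know that $A$ has only $o(N/\log N)$ very small singular values. This follows from the Gaussian result by a Lindeberg comparison.

\subsection{Further directions}

We bypass the least singular value bounds \cite[Theorems 1.3 and 1.5]{Han} and do not reprove them. We also do not treat the polynomials with adjoints of \cite{CKMYZ,Han2}. The case of Bernoulli entries was raised in \cite{Han}, and our proof suggests the following question.

\begin{question}
Assumption \eqref{eq:holder} is used only in Lemma~\ref{lem:crude}. For the particular determinants considered here, does the inequality of that lemma hold for Bernoulli entries with probability tending to one?
\end{question}

\subsection{The Brown measure limit}\label{sec:brown}

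Let $(\mathcal A,\tau)$ be a von Neumann algebra with a faithful normal tracial state. For $T\in M_m(\mathcal A)$, put
\[
\Lambda(T):=(\Tr\otimes\tau)\log|T|\in[-\infty,\infty).
\]
This is $m$ times the logarithm of the Fuglede--Kadison determinant. For $(\mathcal A,\tau)=(M_N(\C),\frac1N\Tr)$ it equals $\frac1N\log|\det T|$. We use two classical facts.

\begin{fact}[{\cite{FK,Brown}; see also \cite[Section 2]{HS}}]\label{fact:FK}
For $S,T\in M_m(\mathcal A)$ we have $\Lambda(ST)=\Lambda(S)+\Lambda(T)$. There is a unique compactly supported probability measure $\nu_T$, the Brown measure of $T$, such that
\[
\Lambda(z-T)=m\int\log|z-\lambda|\,d\nu_T(\lambda)\qquad\text{for all }z\in\C.
\]
\end{fact}

\begin{fact}[{\cite{Voi}; see also \cite{AGZ,MS}}]\label{fact:free}
For Ginibre matrices, every $*$-polynomial $q$ and every $\epsilon>0$, the events
\[
\Big\{\Big|\frac1N\Tr q(X^N)-\tau(q(c))\Big|>\epsilon\Big\}
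\quad\text{and}\quad
\Big\{\max_\ell\|X^N_\ell\|>8\Big\}
\]
have probability $O(N^{-2})$.
\end{fact}

Fact~\ref{fact:free} is Voiculescu's theorem with the usual variance and norm bounds. The order $N^{-2}$ is used only to apply the Borel--Cantelli lemma.

\subsection{Notation}

Matrix units are denoted by $E_{ij}$. For $A\in M_d(\C)$ with singular values $\sigma_1(A)\ge\dots\ge\sigma_d(A)$, and $k\le d$, we write
\[
\Pi_k(A):=\prod_{i=1}^{d-k}\sigma_i(A).
\]
A \emph{pencil} is an expression $\cL(x)=I-\sum_{\ell=1}^nR_\ell\otimes x_\ell$ with $R_\ell\in M_m(\C)$. For a word $w=\ell_1\cdots\ell_r$ we put $|w|=r$ and $R_w=R_{\ell_1}\cdots R_{\ell_r}$. For a polynomial $f$ in commuting complex variables, $\|f\|_{\mathrm{sf}}$ is the $\ell^2$ norm of the coefficients of its squarefree monomials.

\section{First reductions}\label{sec:reductions}

\subsection{Linearization and irreducible factors}

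Call a pencil \emph{spanning} if, for some $D\ge2$, the matrices $R_w$ with $2\le|w|\le D$ span $M_m(\C)$. By equivalence of norms, there is then $\kappa>0$ such that every linear functional $\varphi$ on $M_m(\C)$ satisfies
\begin{equation}\label{eq:frame}
\sum_{2\le|w|\le D}|\varphi(R_w)|^2\ge\kappa\sum_{a,b=1}^m|\varphi(E_{ab})|^2.
\end{equation}

\begin{lemma}\label{lem:reduction}
For $Q$ as in Theorem~\ref{thm:det} there are spanning pencils $\cL_1,\dots,\cL_s$, with $s\ge0$, such that $\Lambda(Q(a))=\sum_{b=1}^s\Lambda(\cL_b(a))$ for every $(\mathcal A,\tau)$ and every $a\in\mathcal A^n$.
\end{lemma}

\begin{proof}
The matrix $U=\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)$ is conjugate to $U^{-1}$ by the unitary $\diag(I,-I)$, so $\Lambda(U)=0$. Since $\left(\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right)=\diag(I,C)\,U\diag(A,I)$, the value of $\Lambda$ on a block triangular matrix is the sum of its values on the diagonal blocks.

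We linearize by Higman's trick \cite{Higman}. If the $(i,j)$ entry of $Q$ contains a term $\alpha yy'$, with $y,y'$ nonconstant monomials, put $u=\alpha ye_i$ and $v=y'e_j^{\mathsf T}$, and replace $Q$ by
\[
\begin{pmatrix}Q-uv&-u\\v&1\end{pmatrix}
=\begin{pmatrix}Q&-u\\0&1\end{pmatrix}\begin{pmatrix}I&0\\v&1\end{pmatrix}.
\]
This preserves $\Lambda(Q(a))$ and the condition $Q(0)=I$. It lowers the sum of $(\text{degree}-1)$ over all nonconstant terms, so after finitely many steps we reach a pencil.

Choose an orthonormal basis adapted to a maximal chain of common invariant subspaces of its coefficients. The pencil becomes block triangular, and the coefficients of each diagonal block have no nontrivial common invariant subspace. Discard the blocks whose coefficients all vanish, as they have $\Lambda=0$. For any other block, of size $m$, Burnside's theorem \cite{LR} says that the unital algebra generated by its coefficients is $M_m(\C)$. The span $J$ of the $R_w$ with $|w|\ge1$ is a nonzero two-sided ideal, so $J=M_m(\C)$. Hence the $R_w$ with $|w|\ge2$ span $J^2=M_m(\C)$, and finitely many of them suffice.
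\end{proof}

\subsection{Continuity of the free determinant}

A corner of a Ginibre matrix is a rescaled Ginibre matrix, so we need to know how the limit depends on the scale.

\begin{lemma}\label{lem:continuity}
For every pencil $\cL$, the function $h(t):=\Lambda(\cL(tc))$ is finite and continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $T=\sum_\ell R_\ell\otimes c_\ell$. For $|\omega|=1$, the family $\omega c$ is again free circular. Fact~\ref{fact:FK} therefore gives $h(t)=m\int\log|1-t\omega\lambda|\,d\nu_T(\lambda)$. Averaging over $\omega$ on the unit circle, we obtain
\[
h(t)=m\int\log\max(1,t|\lambda|)\,d\nu_T(\lambda).\qedhere
\]
\end{proof}

\section{Determinant lower bound for the tensor product model}\label{sec:lower}

Fix a spanning pencil $\cL$, with $D$ and $\kappa$ as in \eqref{eq:frame}. Let
\[
N=M+Dk,\qquad 1\le k\le M,\qquad X_\ell=N^{-1/2}(x_{\ell ij})_{i,j\le N}.
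\]
We call $x_{\ell ij}$ a \emph{corner variable} if $i,j\le M$, and a \emph{border variable} otherwise. The \emph{corner} of $\cL(X)$ is the $mM\times mM$ matrix
\begin{equation}\label{eq:corner}
A=I-N^{-1/2}\sum_{\ell=1}^n\sum_{i,j\le M}x_{\ell ij}\,R_\ell\otimes E_{ij}.
\end{equation}

\subsection{Coefficients of the determinant via disjoint paths}

\begin{proposition}\label{prop:paths}
Give the corner variables arbitrary values, and regard $f=\det\cL(X)$ as a polynomial in the border variables. Then
\[
\|f\|_{\mathrm{sf}}^2\ge\Big(\frac\kappa e\Big)^k\Big(\frac kN\Big)^{Dk}\,\Pi_k(A)^2.
\]
\end{proposition}

\begin{proof}
\emph{Minors.} Let $\Phi(B_1,\dots,B_k)$ be the coefficient of $y_1\cdots y_k$ in $\det(A-\sum_ay_aB_a)$. This is a $k$-linear form on $M_{mM}(\C)$. On $k$ matrix units lying in distinct rows and distinct columns it equals, up to sign, the minor of $A$ with those rows and columns deleted. Each minor of order $mM-k$ arises from $(k!)^2$ ordered tuples of matrix units. By the Cauchy--Binet formula, the squared moduli of these minors sum to the elementary symmetric polynomial of degree $mM-k$ in the $\sigma_i(A)^2$, which is at least $\Pi_k(A)^2$.

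A \emph{type} is a triple $\pi=(w,i,j)$ with $2\le|w|\le D$ and $i,j\le M$. Put $B_\pi=R_w\otimes E_{ij}$. Applying \eqref{eq:frame} for each $(i,j)$, in one argument of $\Phi$ after another, we get
\begin{equation}\label{eq:minors}
\sum_{\pi_1,\dots,\pi_k}|\Phi(B_{\pi_1},\dots,B_{\pi_k})|^2\ge\kappa^k(k!)^2\,\Pi_k(A)^2.
\end{equation}

\emph{Paths.} View $x_{\ell ij}$ as a directed edge from $i$ to $j$ with label $\ell$. A \emph{path} of type $(w,i,j)$ goes from $i$ to $j$, has labels spelling $w$, and has $|w|-1$ distinct interior vertices, all larger than $M$. A \emph{system} is an ordered $k$-tuple of paths with disjoint interiors; endpoints may coincide. The product of all edges of a system is a squarefree monomial in the border variables. Each interior vertex has exactly one incoming and one outgoing edge, so the monomial determines the system up to the $k!$ orderings of its paths.

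Fix a system with types $\pi_a=(w_a,i_a,j_a)$. Let $y_a$ be the product of the edges of its $a$-th path, and put $s=\sum_a|w_a|\le Dk$. To find the coefficient of $y_1\cdots y_k$ in $f$, set all border variables outside the system to zero. Splitting the indices at $M$ gives
\[
\cL(X)=\begin{pmatrix}A&-U\\-V&I-Z\end{pmatrix},
\]
where $Z$ is nilpotent because the interior edges form no cycle. The only walks that leave $\{1,\dots,M\}$ and stop on their first return are the $k$ given paths. The Schur complement formula thus gives
\[
\det\cL(X)=\det\Big(A-\sum_{r\ge0}UZ^rV\Big)=\det\Big(A-\sum_{a=1}^kN^{-|w_a|/2}y_aB_{\pi_a}\Big).
\]
The $y_a$ involve disjoint sets of variables, so the desired coefficient is $N^{-s/2}\Phi(B_{\pi_1},\dots,B_{\pi_k})$.

\emph{Counting.} A system with prescribed types is obtained by choosing, in order, $s-k\le(D-1)k$ distinct interior vertices among $Dk$. At least $k$ vertices are available at each choice, so there are at least $k^{s-k}$ such systems. Since $k^{s-k}N^{-s}\ge k^{-k}(k/N)^{Dk}$,
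\[
\|f\|_{\mathrm{sf}}^2\ge\frac1{k!\,k^k}\Big(\frac kN\Big)^{Dk}\sum_{\pi_1,\dots,\pi_k}|\Phi(B_{\pi_1},\dots,B_{\pi_k})|^2.
\]
Now use \eqref{eq:minors} and $k!\ge(k/e)^k$.
\end{proof}

\subsection{Carbery--Wright along rows and columns}

\begin{fact}[{\cite[Theorem 8]{CW}}]\label{fact:CW}
There is a universal constant $C_0$ such that every nonzero real polynomial $Y$ of degree at most $d$, in any number of independent real Gaussian variables, satisfies $\PP\{|Y|\le\epsilon\,\E|Y|\}\le C_0d\epsilon^{1/d}$ for all $\epsilon>0$.
\end{fact}

\begin{corollary}\label{cor:lower}
There is $\gamma=\gamma(m,D,\kappa)>0$ such that for Ginibre matrices, with probability at least $1-e^{-k}$,
\[
|\det\cL(X^N)|\ge(\gamma k/N)^{Dk/2}\,\Pi_k(A).
\]
\end{corollary}

\begin{proof}
Condition on the corner variables throughout. We may assume $\Pi_k(A)>0$, so that $f\ne0$. Monomials in independent standard complex Gaussians are orthogonal in $L^2$, and the squarefree ones have norm one. Hence $\E|f|^2\ge\|f\|_{\mathrm{sf}}^2$.

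Split the border variables into $r=2Dk$ groups: for each $v>M$, the group $\{x_{\ell vj}:\ell\le n,\ j\le N\}$ and the group $\{x_{\ell iv}:\ell\le n,\ i\le M\}$. Each group is confined to $m$ rows or to $m$ columns of $\cL(X)$, so $f$ has degree at most $m$ in each group.

Let $Y_j$ be the conditional expectation of $|f|^2$ given the first $j$ groups. It is a nonzero nonnegative polynomial, so it is almost surely positive. Given the first $j-1$ groups, $Y_j$ has mean $Y_{j-1}$ and degree at most $2m$ in the real and imaginary parts of the $j$-th group. By Fact~\ref{fact:CW}, the variable $(Y_{j-1}/Y_j)^{1/(4m)}$ exceeds $u$ with conditional probability at most $2C_0mu^{-2}$. Its conditional mean is therefore at most $C_1:=1+2C_0m$. Iterating,
\[
\E\,(Y_0/Y_r)^{1/(4m)}\le C_1^r.
\]
Since $Y_0=\E|f|^2$ and $Y_r=|f|^2$, Markov's inequality gives $|f|^2\ge(eC_1)^{-4mr}\|f\|_{\mathrm{sf}}^2$ with probability at least $1-e^{-r}$. Proposition~\ref{prop:paths} finishes the proof.
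\end{proof}

\section{Convergence to the Brown measure}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:reduction}, applied both to $X^N$ and to $c$, we may assume that $Q=\cL$ is a spanning pencil. Let $\rho_t$ be the spectral distribution of $|\cL(tc)|$ under $\Tr\otimes\tau$, so that $h(t)=\int\log s\,d\rho_t(s)$. By Lemma~\ref{lem:continuity}, $h(t)$ is finite, and in particular $\rho_t(\{0\})=0$.

\emph{Upper bound.} By Fact~\ref{fact:free}, almost surely the measures $\frac1N\sum_i\delta_{\sigma_i(\cL(X^N))}$ have uniformly bounded supports and converge weakly to $\rho_1$. For each $\eta>0$ it follows that
\[
\limsup_{N\to\infty}\frac1N\log|\det\cL(X^N)|\le\int\log\max(s,\eta)\,d\rho_1(s).
\]
The right side decreases to $h(1)$ as $\eta\downarrow0$.

\emph{Lower bound.} Fix $0<\delta<1/(2D)$, and put $k=\lfloor\delta N\rfloor$, $M=N-Dk$ and $t=\sqrt{1-D\delta}$. The corner $A$ has the law of $\cL(\sqrt{M/N}\,X^M)$, and $M/N\to t^2$. By Fact~\ref{fact:free}, almost surely $\frac1M\sum_i\delta_{\sigma_i(A)}\to\rho_t$ weakly, and eventually $\|A\|\le K_0:=1+8\sum_\ell\|R_\ell\|$.

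Choose $\eta\in(0,1)$ with $\rho_t([0,\eta])<\delta$. For large $N$, at most $k$ singular values of $A$ lie in $[0,\eta]$, and so
\[
\log\Pi_k(A)\ge\sum_{i=1}^{mM}\log\max(\sigma_i(A),\eta)-k\log K_0.
\]
The sum, divided by $M$, converges to $\int\log\max(s,\eta)\,d\rho_t(s)\ge h(t)$. Corollary~\ref{cor:lower} and the Borel--Cantelli lemma now give, almost surely,
\[
\liminf_{N\to\infty}\frac1N\log|\det\cL(X^N)|\ge t^2h(t)-\delta\log K_0+\frac{D\delta}2\log(\gamma\delta).
\]
Let $\delta\to0$ along a sequence. By Lemma~\ref{lem:continuity}, the right side tends to $h(1)$.
\end{proof}

The last step is Girko's standard argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
U_N(z)=\int\log|z-\lambda|\,d\mu_{P^N}(\lambda),\qquad U(z)=\int\log|z-\lambda|\,d\nu_{\p(c)}(\lambda).
\]
For $z\ne\p(0)$, Theorem~\ref{thm:det} with $Q=(\p-z)/(\p(0)-z)$ shows that $U_N(z)\to U(z)$ almost surely. By Fubini's theorem, almost surely $U_N\to U$ almost everywhere. For a disc $B$, Jensen's inequality gives
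\begin{equation}\label{eq:L2}
\int_B|U_N(z)|^2\,dz\le\sup_{|\lambda|\le\|P^N\|}\int_B\log^2|z-\lambda|\,dz,
\end{equation}
where $dz$ is planar Lebesgue measure. This is almost surely bounded in $N$, so $U_N\to U$ in $L^1(B)$ by uniform integrability. Thus, almost surely, every smooth compactly supported $\psi$ satisfies
\[
\int\psi\,d\mu_{P^N}=\frac1{2\pi}\int U_N\Delta\psi\,dz\to\frac1{2\pi}\int U\Delta\psi\,dz=\int\psi\,d\nu_{\p(c)}.
\]
The limit is a probability measure, so this is weak convergence.
\end{proof}

\begin{remark}\label{rem:scale}
For the next section, note that if $\cL$ is spanning and $t_N\in[\frac12,1]$ tends to $1$, then also $\frac1N\log|\det\cL(t_NX^N)|\to h(1)$. Indeed, the coefficients $t_NR_\ell$ satisfy \eqref{eq:frame} with the same $D$ and with $4^{-D}\kappa$ in place of $\kappa$. Hence Corollary~\ref{cor:lower} holds for them with a fixed $\gamma$, while $K_0$ and the limits $\rho_1,\rho_t$ in the proof of Theorem~\ref{thm:det} are unchanged. Since the sequence $t_N$ is arbitrary, $\frac1M\log|\det\cL(tX^M)|\to h(1)$ in probability as $M\to\infty$ and $t\uparrow1$ jointly.
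\end{remark}

\section{Extension to non-Gaussian entries}\label{sec:nongaussian}

Let $\xi$ be as in Theorem~\ref{thm:nongaussian}, and fix a spanning pencil $\cL$. Constants may depend on both. An $N\times N$ matrix of i.i.d.\ centered real entries with variance $\sigma^2$ and finite fourth moment has norm $(2\sigma+o_\PP(1))\sqrt N$ by \cite{YBK}. Applying this to real and imaginary parts, we again have $\max_\ell\|X_\ell^N\|\le8$ with probability tending to one.

\subsection{Two auxiliary estimates}

Both estimates are proved in Appendix~\ref{app}. The first replaces Fact~\ref{fact:CW}.

\begin{lemma}\label{lem:crude}
There is $C=C(\theta)$ with the following property. Let $f$ be a polynomial in at most $nN^2$ variables, of total degree at most $d$, where $1\le d\le N$. If $\bxi$ is a vector of independent copies of $\xi$, then $|f(\bxi)|\ge N^{-Cd}\|f\|_{\mathrm{sf}}$ with probability $1-O(1/N)$, uniformly in $f$.
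\end{lemma}

The second is a Lindeberg comparison in the spirit of \cite{Chatterjee}. For $M\le N$ and $\eta\ge0$, define a function of the corner variables by
\[
F_\eta(x):=\frac1{2N}\log\det(A^*A+\eta^2),\qquad A\text{ as in }\eqref{eq:corner}.
\]

\begin{lemma}\label{lem:lindeberg}
Let $\bxi$ and $\bg$ be independent arrays of i.i.d.\ copies of $\xi$ and of a standard complex Gaussian. For $0<\eta\le1$,
\[
\E|F_\eta(\bxi)-F_\eta(\bg)|=O(N^{-1/2}\eta^{-3}).
\]
\end{lemma}

\subsection{Proof of convergence in the non-Gaussian case}

\begin{proof}[Proof of Theorem~\ref{thm:nongaussian}]
We first show that $\frac1N\log|\det\cL(X^N)|\to h(1)$ in probability.

Suppose that $M/N\to1$. For fixed $\eta\in(0,1]$, Fact~\ref{fact:free} and Lemma~\ref{lem:lindeberg} give $F_\eta(\bxi)\to\frac12\int\log(s^2+\eta^2)\,d\rho_1(s)$ in probability. This limit decreases to $h(1)$ as $\eta\downarrow0$, and $F_\eta$ is increasing in $\eta$. Hence
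\begin{equation}\label{eq:upper}
F_{\eta_N}(\bxi)\le h(1)+o_\PP(1)\qquad\text{whenever }0\le\eta_N\to0.
\end{equation}
The choice $M=N$, $\eta_N=0$ is the required upper bound.

For the lower bound, fix $\delta>0$ and take
\[
k=\lfloor\delta N/\log N\rfloor,\qquad M=N-Dk,\qquad\eta=N^{-1/16}.
\]
By Lemma~\ref{lem:lindeberg} and Remark~\ref{rem:scale},
\begin{equation}\label{eq:lower}
F_{\eta^2}(\bxi)\ge F_0(\bg)-o_\PP(1)\ge h(1)-o_\PP(1).
\end{equation}
Together with \eqref{eq:upper}, this gives
\[
\sum_{i=1}^{mM}\log\frac{\sigma_i(A)^2+\eta}{\sigma_i(A)^2+\eta^4}=2N\big(F_{\sqrt\eta}(\bxi)-F_{\eta^2}(\bxi)\big)=o_\PP(N).
\]
Every summand is nonnegative, and one with $\sigma_i(A)\le\eta$ is at least $\log\frac1{2\eta}$. So only $o_\PP(N/\log N)$ singular values are at most $\eta$, and with probability tending to one there are at most $k$ of them. The other singular values satisfy $\sigma^2\ge(\sigma^2+\eta^4)/(1+\eta^2)$. On this event, \eqref{eq:lower} yields
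\[
\frac1N\log\Pi_k(A)\ge F_{\eta^2}(\bxi)-m\eta^2-\frac k{2N}\log(1+\|A\|^2)\ge h(1)-o_\PP(1).
\]

Now condition on the corner. As in the proof of Corollary~\ref{cor:lower}, $f=\det\cL(X)$ has degree at most $m$ in each of $2Dk$ groups of border variables, so its total degree is at most $2mDk$. By Lemma~\ref{lem:crude} and Proposition~\ref{prop:paths}, with probability tending to one,
\[
|\det\cL(X^N)|\ge N^{-C'k}\,\Pi_k(A)\ge e^{-C'\delta N}\,\Pi_k(A),
\]
where $C'$ does not depend on $\delta$. As $\delta$ is arbitrary, the lower bound follows.

Lemma~\ref{lem:reduction} now gives $U_N(z)\to U(z)$ in probability for every $z\ne\p(0)$. By dominated convergence, $\E\int_B\min(1,|U_N-U|)\,dz\to0$ for every disc $B$. The right side of \eqref{eq:L2} is bounded by a constant with probability tending to one, so $U_N\to U$ in $L^1(B)$ in probability. We conclude by integrating against $\Delta\psi$ as before.
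\end{proof}

\appendix

\section{Proofs of the auxiliary estimates}\label{app}

This appendix is used only for Theorem~\ref{thm:nongaussian}.

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
We find one derivative of $f$ that is large, and return to $f$ by bounding logarithmic derivatives. (Such bounds are used for a different purpose in \cite{Han2}.) Assume that $f\ne0$ and that $N$ is large. Put $W=N^{3+3/\theta}$ and $a_\beta=\partial^\beta f(0)$, and choose a multi-index $\alpha$ maximizing $W^{|\alpha|}|a_\alpha|$. Every squarefree coefficient of $f$ has modulus at most $W^d|a_\alpha|$, and at most $(nN^2+1)^d\le W^d$ of them are nonzero. Thus $\|f\|_{\mathrm{sf}}\le W^{2d}|a_\alpha|$.

Since $|a_{\alpha+\beta}|\le W^{-|\beta|}|a_\alpha|$ for all $\beta$, Taylor's formula gives
\[
|\partial^\alpha f(\bxi)-a_\alpha|\le|a_\alpha|\big(e^{\|\bxi\|_1/W}-1\big)\le\tfrac12|a_\alpha|
\]
provided that $\|\bxi\|_1\le W/3$. By Markov's inequality this condition fails with probability $O(1/N)$.

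Fix a chain $f=f_0,f_1,\dots,f_{|\alpha|}=\partial^\alpha f$ in which $f_{j+1}$ is the derivative of $f_j$ in one variable. Conditionally on the other variables, $f_j$ is a polynomial $q$ of degree at most $d$ in that variable. Either $q'=0$, or $q'(x)/q(x)=\sum_i(x-r_i)^{-1}$, where the $r_i$ are the roots. So $|f_{j+1}(\bxi)|>W|f_j(\bxi)|$ forces the variable to lie within $d/W$ of one of at most $d$ points. By \eqref{eq:holder}, the probability that this happens for some $j$ is at most $Kd^2(d/W)^\theta\le K/N$. Outside the two exceptional events,
\[
|f(\bxi)|\ge\tfrac12W^{-d}|a_\alpha|\ge W^{-4d}\|f\|_{\mathrm{sf}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lindeberg}]
Write $F=F_\eta$, and put
\[
H=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
G=(H-\mathrm i\eta)^{-1}=\sum_{i,j\le M}G_{ij}\otimes E_{ij},\qquad
\widehat R_\ell=\begin{pmatrix}0&R_\ell\\0&0\end{pmatrix},
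\]
with $G_{ij}\in M_{2m}(\C)$. Then $\|G\|\le1/\eta$ and $\det(A^*A+\eta^2)=(-1)^{mM}\det(H-\mathrm i\eta)$. For $e=(\ell,i,j)$, the variable $x_e$ enters $H$ through
\[
-N^{-1/2}\big(x_e\,\widehat R_\ell\otimes E_{ij}+\overline{x_e}\,\widehat R_\ell^*\otimes E_{ji}\big),
\]
and the two matrices here have bounded rank and norm. Differentiating $\log\det$, we see that the real derivatives of $F$ in $x_e$ of order $r=1,2,3$ are $O(N^{-1-r/2}\eta^{-r})$, uniformly in $x$. For the complex derivative $\partial_e=\partial/\partial x_e$ we have $\partial_e^2F=-\frac1{2N^2}\Tr\big((G_{ji}\widehat R_\ell)^2\big)$. Hence, at every $x$,
\begin{equation}\label{eq:pseudo}
\sum_e|\partial_e^2F|=O\big(N^{-2}\Tr G^*G\big)=O(N^{-1}\eta^{-2}).
\end{equation}

By the Efron--Stein inequality and the bound for $r=1$, both $F(\bxi)$ and $F(\bg)$ have variance $O(N^{-1}\eta^{-2})$. It remains to compare their means. Let $x^u$ have independent entries, each distributed as $\xi$ with probability $u$ and as a standard complex Gaussian $g$ otherwise. Taking $\xi$ and $g$ independent of $x^u$, we have
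\[
\frac d{du}\E F(x^u)=\sum_e\E\big[F(x^u|_{x_e=\xi})-F(x^u|_{x_e=g})\big].
\]
Expand to second order about $x_e=0$. Since $\E\xi=\E g=\E g^2=0$ and $\E|\xi|^2=\E|g|^2$, the $e$-th term equals
\[
\Re\big(\E[\xi^2]\;\E\,\partial_e^2F(x^u|_{x_e=0})\big)+O(N^{-5/2}\eta^{-3}).
\]
By the bound for $r=3$, replacing $x^u|_{x_e=0}$ with $x^u$ adds an error of the same order. Summing over the at most $nN^2$ indices $e$ and using \eqref{eq:pseudo}, we get $\frac d{du}\E F(x^u)=O(N^{-1/2}\eta^{-3})$. Integrate over $u\in[0,1]$.
\end{proof}

\end{document}
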